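# Absence of Localization of Fermions with ℤ₂ Flux Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermions hopping in a static random ℤ₂ gauge field arise in spin liquids and lattice gauge theories. Simulations of the π-flux square lattice with flux defects indicate a critical band center, but they cover limited sizes and converge poorly for dilute defects. We prove that the states around zero energy have no finite localization length, for every defect concentration and every type of defect cluster. The proof also covers U(1) flux disorder and the isotropic honeycomb lattice. On the square lattice we obtain, in addition, power-law bounds on transport that do not depend on the concentration. A strip of length $L$ and any odd width has mean conductance at least $(e^2/h)/[1+2\sqrt2(L+2R)]$, where $R$ is the range of the defect correlations. In samples contacted on all sides, the mean point-to-point conductance cannot decay with a power of the distance larger than three. We do not establish a size-independent mean conductance or the multifractal spectrum.

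## I. Introduction

Emergent gauge fields are a recurring feature of quantum magnets. In Kitaev's honeycomb model [1], fermions hop in a static ℤ₂ gauge field, and thermally excited fluxes act on them as disorder. Whether this disorder localizes the fermions is a basic question about transport in such systems.

Das, Nayak, Bera and Shenoy [2] studied this question on the π-flux square lattice with five types of flux-defect clusters. Their numerical results indicate critical states at zero energy, with a conductivity of order $e^2/h$. Their transfer matrix and transport data are well converged for concentrations $\mathfrak c\gtrsim0.05$, and they leave an analytical treatment open. The symmetry class, BDI, does not decide the matter. Chiral classes escape localization in perturbation theory [3], but vortices of the sigma-model field can drive them into an insulator [4].

Several works explain why localization might nevertheless be avoided. Miller and Wang [5] found that random-flux strips of odd width are critical. This parity effect was solved for weakly disordered wires [6] and studied numerically in two dimensions [7]. The closest antecedent of our work is that of Fulga, van Heck, Edge and Akhmerov [8], which extends an argument for weak topological insulators [9]. They attribute the two-dimensional chiral metal to symmetries of the disorder ensemble. Their argument takes the topological invariant of an insulator to be self-averaging, and it gives no bound on transport. More recently, Panahi, Sahu, Manjunath and Wang [10] used average Lieb–Schultz–Mattis anomalies to predict power-law correlations, and tested the prediction in class BDI.

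Proofs are scarcer. Disordered Lieb–Schultz–Mattis constraints have been established for spin chains [11], and logarithmic transport for the chiral chain [12]. In two dimensions, delocalization has been proved where a Chern number jumps [13], a mechanism that time-reversal symmetry excludes here. For the two-dimensional Anderson model with uniformly distributed site energies, a recent preprint proves pure point spectrum at every disorder strength [14]. We know of no earlier proof of delocalization for the two-dimensional random flux model. Can flux disorder localize the band center at some concentration, or beyond the sizes that can be simulated? How fast can the conductance decay?

In this paper we answer the first question in the negative and give power-law bounds for the second. The arguments need neither weak disorder nor a continuous disorder distribution.

Section II defines the model and Sec. III states the results. They are discussed in Sec. IV and summarized in Sec. V. Appendices A–D contain the proofs.

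## II. Model and Problem Statement

On the square lattice with sites $r=(x,y)$, consider

$$H=-\sum_{|r-r'|=1}z_{rr'}\,c^\dagger_rc_{r'},\qquad z_{r'r}=\bar z_{rr'},\quad |z_{rr'}|=1, \tag{1}$$

where $|r|=|x|+|y|$. A ℤ₂ gauge field has $z=\pm1$. We also write $H$ for the single-particle matrix, so $\|H\|\le4$. Sublattices A and B have $\varepsilon_r=(-1)^{x+y}=+1$ and $-1$, and $\Gamma=\mathrm{diag}(\varepsilon_r)$ anticommutes with $H$. The honeycomb lattice is obtained by keeping the link from $(x,y)$ to $(x,y+1)$ only when $x+y$ is even.

*Disorder.* Each plaquette carries an independent, identically distributed random variable, which we call a seed. The flux through a plaquette is a function of the seeds within distance $R$ in each coordinate, and this function is the same for all plaquettes. On the honeycomb lattice we also require the flux distribution to be invariant under 120° rotations.

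Independent monopole defects have $R=0$. The dipoles, tilted dipoles, quadrupoles and Greek crosses of Ref. [2] are realized with $R=1$. Each seed decides whether a cluster is placed there, and with which orientation, and every covered plaquette is a defect. This gives any concentration $0\le\mathfrak c\le1$. Other local rules for overlapping clusters only change $R$. Disorder averages are written $\langle\!\langle\cdot\rangle\!\rangle$.

*Localization.* We call the band center exponentially localized if there are positive constants $E_0$, $C$ and $\xi$ such that, on the infinite lattice,

$$\langle\!\langle\,|f(H)_{rr'}|\,\rangle\!\rangle\le Ce^{-|r-r'|/\xi} \tag{2}$$

for every Borel function $f$ supported in $[-E_0,E_0]$ with $|f|\le1$. The standard criterion [15] is exponential decay of the mean eigenfunction correlator $\sum_{|E_n|\le E_0}|\psi_n(r)\psi_n(r')|$, with pure point spectrum in the window. It implies Eq. (2).

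*Transport.* Take a rectangle $\Lambda$ of the square lattice with $L$ columns and $M$ rows. A link leaving $\Lambda$ is contacted by continuing it into a semi-infinite chain with unit hopping. In a *strip*, the left and right links are contacted and the top and bottom are hard walls. In an *open rectangle*, all four sides are contacted. We denote the set of contacted links by $\partial\Lambda$, their midpoints by $r_j$, and the zero-energy scattering matrix by $S$. The Landauer conductance of a strip, in units of $e^2/h$, is $g(L,M)$.

## III. Results

### A. Properties of States near Zero Energy

**Theorem 1.** *For every flux ensemble of Sec. II, on the square or the honeycomb lattice, Eq. (2) fails for all choices of $E_0$, $C$ and $\xi$.*

The proof is in Appendix A. It assigns a weight to each link, built from the Green's function at a small imaginary energy $i\eta$. The weights at a site sum to one, apart from a deficit due to states with $|E|\lesssim\eta$. We roll the lattice into a cylinder with a one-step twist and consider the signed sum $Q$ of the weights crossing a cut.

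If Eq. (2) held, $Q$ would be close to an integer, determined by the disorder near the cut, and nearly the same for two distant cuts. Distant cuts are independent, so the mean of $Q$ would be close to an integer too. But symmetry fixes this mean at $-1/2$ on the square lattice and $-2/3$ on the honeycomb lattice.

### B. Transfer Matrix and Conductance

**Theorem 2.** *On the square lattice, for every $L\ge1$ and every odd $M$,*

$$\langle\!\langle g(L,M)\rangle\!\rangle\ \ge\ \frac1{1+2\sqrt2\,(L+2R)}. \tag{3}$$

*Moreover, for any integer $m\ge1$, with probability at least $1-2^{1-2m}$ a strip of width $M$ and length $2m(L+2R)$ contains a section of length $L$ or $L+1$ which, contacted on its own, has*

$$g\ge2(\sqrt2-1)\approx0.83. \tag{4}$$

Both statements are uniform in $M$. They therefore apply to arbitrarily large samples of fixed aspect ratio, as well as to wires. For comparison, the clean conductivity is $2/\pi\approx0.64$.

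The proof (Appendix C) follows the logarithm of the middle singular value of the transfer matrix as a section slides along the strip. This quantity changes by a bounded amount per step and must change sign. Near each sign change, one channel is almost open.

### C. Transport with Open Boundaries

Theorem 2 involves hard walls and an odd width. A power-law bound holds without either. For an open rectangle define

$$\mu(\Lambda)=\frac1{|\partial\Lambda|}\sum_{i,j}|r_i-r_j|^4\,\langle\!\langle|S_{ij}|^2\rangle\!\rangle . \tag{5}$$

This is the mean fourth power of the distance between the points where a fermion enters and leaves the sample. Exponential decay of the transmission probabilities would keep it bounded.

**Theorem 3.** *There are absolute constants $c>0$ and $\ell_0$ such that, for every square-lattice ensemble of Sec. II and every integer $\ell\ge\max(\ell_0,2R)$, some open rectangle with even side lengths in $[\ell,8\ell]$ has*

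$$\mu(\Lambda)\ge c\,\ell^2. \tag{6}$$

The proof is in Appendix D. It follows that no bound $\langle\!\langle|S_{ij}|^2\rangle\!\rangle\le C|r_i-r_j|^{-p}$ with $p>3$ can hold uniformly in the rectangle, since it would give $\mu=o(\ell^2)$.

## IV. Discussion

The theorems exclude exponential localization of the band center throughout the family of defect models in Ref. [2]. This includes dilute dipoles, for which the raw transfer matrix data resemble an insulator and criticality was inferred from a scaling collapse. No change of concentration or cluster shape leads to the exponentially localized phase of Ref. [4].

Symmetry of the ensemble alone does not imply this conclusion. Keep only the links of a uniformly random dimer covering of the square lattice. The resulting ensemble is chiral and translation invariant, yet each eigenstate can be chosen on two sites. A proof must therefore use the independence of distant regions, and must show that the relevant integer depends only on nearby disorder.

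This last step is the main difficulty. Localized states with extremely small energies can respond to distant changes of the flux. Such states are usually controlled by a Wegner estimate, which is not available here. We use instead that $\ln|E|$ is integrable against the density of states. Along a sequence of sizes $\ell$, a region of size $\ell$ then contains only $o(\ell/\ln\ell)$ states with energy exponentially small in $\ell$. This is just few enough for a cut through the region to miss them.

The results have definite limits. Theorem 1 excludes exponential decay, but not stretched-exponential decay. It is compatible with localization at every $E\ne0$ with a length that diverges as $E\to0$. The bounds (3) and (6) are each one power of the size below the behavior expected for a constant conductivity. Thus the saturation of the mean conductance, its relation to the Lyapunov exponent, and the absence of freezing reported in Ref. [2] remain numerical findings.

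## V. Summary and Outlook

We have proved that homogeneous short-range flux disorder cannot exponentially localize the band center of the square lattice or the isotropic honeycomb lattice. On the square lattice, zero-energy transport obeys power-law lower bounds at every concentration. The honeycomb result applies to the Majorana hopping problem of the isotropic Kitaev model with independent random fluxes, and it partly answers the closing question of Ref. [2].

Two problems suggest themselves. One is to replace the right side of Eq. (3) by a constant for square samples. The other is to extend Theorem 1 to thermal flux distributions, whose correlations do not have strictly finite range.

## Appendix A: Absence of Exponential Localization

Throughout the appendices, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. For $0<\eta\le1$ define

$$\mathcal G=\frac{\eta}{\eta-iH},\qquad \mathcal N=\mathcal G\mathcal G^\dagger=\frac{\eta^2}{H^2+\eta^2},\qquad p_{rr'}=\mathrm{Re}\Big[H_{rr'}\Big(\frac H{H^2+\eta^2}\Big)_{r'r}\Big].$$

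We have $\mathcal G=\mathcal N+i\eta H/(H^2+\eta^2)$ and $\mathcal G^\dagger=\Gamma\mathcal G\Gamma$. Hence $\mathcal G_{rr}=\mathcal N_{rr}$ and $|\mathcal G_{rr'}|=|\mathcal G_{r'r}|$. The link weights $p_{rr'}=p_{r'r}$ are gauge invariant and obey

$$\sum_{r'}p_{rr'}=1-\mathcal N_{rr}. \tag{A1}$$

They are a signed, regularized version of dimer occupation probabilities [16].

### 1. An approximate integer

Let $F$ be a set of sites of a finite bipartite graph, with indicator $\chi$. Put

$$Q(F)=\sum_{r\in F,\;r'\notin F}\varepsilon_rp_{rr'}=\sum_{r\in F}\varepsilon_r(1-\mathcal N_{rr}). \tag{A2}$$

The two forms agree by Eq. (A1), because links inside $F$ cancel.

The operator $\Gamma(2\mathcal G-1)$ is unitary and Hermitian, so $P=\Gamma\mathcal G+(1-\Gamma)/2$ is an orthogonal projector. Also $\mathrm{tr}\,\chi P\equiv-Q(F)$ modulo 1. Each eigenvalue $\lambda$ of $\chi P\chi$ is within $2\lambda(1-\lambda)$ of an integer, and $\sum2\lambda(1-\lambda)=\|[\chi,P]\|_2^2$. Therefore

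$$\mathrm{dist}(Q(F),\mathbb Z)\le\|[\chi,\mathcal G]\|_2^2. \tag{A3}$$

### 2. States near zero energy

On the infinite lattice, let $n(\eta)=\langle\!\langle\mathcal N_{rr}\rangle\!\rangle$. It is independent of $r$ by Eq. (A1) and translation invariance. We claim that

$$\int_0^1n(\eta)\,\frac{d\eta}\eta\le\tfrac12\ln17. \tag{A4}$$

This is a bound of Craig–Simon type [17].

Let $\Omega$ consist of the B sites of a large square and their right-hand neighbors. Order these pairs by $x$. The block of the restriction $H_\Omega$ that connects the two sublattices is then triangular, with diagonal entries of modulus one. Thus $|\det H_\Omega|=1$ and $\mathrm{tr}\ln(H_\Omega^2+\eta^2)\ge0$.

Divide by $|\Omega|$, average, and let the square grow. Uniform approximation of $\ln(E^2+\eta^2)$ by polynomials shows that the limit is $\Phi(\eta)$, the mean diagonal element of $\ln(H^2+\eta^2)$. So $\Phi\ge0$. Since $\eta\Phi'=2n$ and $\Phi(1)\le\ln17$, Eq. (A4) follows. In particular $n(0^+)=0$, so $H$ almost surely has no kernel.

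### 3. Consequences of localization

Assume Eq. (2), with $E_0\le4$. Constants in this appendix may depend on those in Eq. (2).

*Decay of $\mathcal G$.* Let $v(E)=1-(E^2+\eta^2)/17$. The operator $\mathcal G\,[1-v(H)^k]$ is a polynomial in $H$ of degree below $2k$, so its $rr'$ element vanishes when $2k\le|r-r'|$. The remainder $\mathcal Gv(H)^k$, as a function of energy, is bounded by one on $[-E_0,E_0]$, where Eq. (2) applies. On the rest of the spectrum it is bounded by $(1-E_0^2/17)^k$. After increasing $C$ and $\xi$, Eq. (2) therefore holds for $\mathcal G$ itself, uniformly in $\eta$.

*Choice of scale.* For a large integer $\ell$ set $\eta=e^{-\ell/(8\xi)}$ and $n_\ell=n(\eta)$. Since $n$ is increasing, Eq. (A4) gives $\sum_\ell n_\ell<\infty$. The series $\sum1/(\ell\ln\ell)$ diverges, so along some subsequence

$$n_\ell\,\ell\ln\ell\to0 .$$

All limits below are taken along it. We call a quantity *negligible* if its mean modulus is at most $\eta$ times a polynomial in $\ell$.

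Let $f(E)=\mathrm{sgn}(E)\,\eta/\sqrt{E^2+\eta^2}$ on $[-E_0,E_0]$, and zero elsewhere. For both $K=\mathcal G$ and $K=f(H)$, we have $\sum_{r'}\langle\!\langle|K_{rr'}|^2\rangle\!\rangle\le n_\ell$. Use this for $|r-r'|\le4\xi\ln\ell$, and exponential decay beyond. The result is

$$\ell\sum_{r'}|r-r'|\,\langle\!\langle|K_{rr'}|^2\rangle\!\rangle\le Cn_\ell\,\ell\ln\ell+C/\ell\ \to\ 0. \tag{A5}$$

*Neutrality.* Because $H$ has no kernel, $\|\mathcal N-f(H)^2\|\le\eta^2/E_0^2$. Since $f$ is odd, $f(H)$ connects only opposite sublattices, and

$$\sum_{r\in F}\varepsilon_r\big(f(H)^2\big)_{rr}=\sum_{r\in F,\;r'\notin F}\varepsilon_r|f(H)_{rr'}|^2 .$$

If $F$ is a rectangle with sides $O(\ell)$, at most $C\ell|d|$ pairs on the right have $r'-r=d$. Equation (A5) then gives

$$\Big\langle\!\!\Big\langle\,\Big|\sum_{r\in F}\varepsilon_r\mathcal N_{rr}\Big|\,\Big\rangle\!\!\Big\rangle\to0. \tag{A6}$$

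*Locality.* Let $B_r$ be the square of sites within $\ell$ of $r$ in each coordinate. Let $\psi$ be the restriction of $\mathcal G\delta_r$ to $B_r$. Let $\tau$ be the norm of $\mathcal G\delta_r$ on the outermost layer of $B_r$ and beyond. Then $\langle\!\langle\tau\rangle\!\rangle\le Ce^{-\ell/(2\xi)}=C\eta^4$.

Suppose $H'$ is a Hamiltonian of the form (1) on any graph of degree at most four, which agrees with $H$ on $B_r$ and couples to the rest only through the outermost layer. Then $\|(\eta-iH')\psi-\eta\delta_r\|\le8\tau$, so

$$\|\mathcal G'\delta_r-\psi\|\le8\tau/\eta. \tag{A7}$$

In particular this applies to the isolated box $B_r$. Denote the quantities computed in that box by $\tilde{\mathcal N}_{rr}$ and $\tilde p_{rr'}$. They depend only on the fluxes in $B_r$. They differ negligibly from the corresponding quantities for $H$, and for any such $H'$. (Passing from $\mathcal G$ to $p$ costs one more factor of $1/\eta$.)

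### 4. The twisted cylinder

Let $M=10\ell+1$ and identify $(x,y)$ with $(x+1,y+M)$. This translation preserves both lattices and their sublattices. Place independent seeds on the plaquettes of the cylinder and choose any gauge field with the resulting fluxes. Use the rows $1\le y\le M$ as coordinates, and keep only $-3\ell\le x\le13\ell$.

For large $\ell$, every box $B_r$ away from the ends has the same flux distribution as in the plane. After matching the seeds and the gauge in that box, Eq. (A7) applies to it.

Let $Q_s=Q(\{x\le s\})$ for $s=0$ and $s=10\ell$. Let $\tilde Q_s$ be the same sum over cut links with $\tilde p$ in place of $p$. The difference $Q_s-\tilde Q_s$ is negligible. We establish three facts.

*(i) $Q_0$ is close to an integer.* Let $\chi$ be the indicator of $x\le0$. We have $[\chi,\mathcal G]=(i/\eta)\,\mathcal G[\chi,H]\mathcal G$, and $[\chi,H]$ is supported on the columns $x=0,1$. By Eq. (A7), the matrix rows of $[\chi,\mathcal G]$ with $|x|>\ell+2$ have negligible Hilbert–Schmidt norm.

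In each remaining row, Eq. (A7) lets us replace $|\mathcal G_{rr'}|^2$ by its planar counterpart. At most $C\ell|d|$ pairs with displacement $d$ straddle the cut. Equations (A3) and (A5) now give $\langle\!\langle\mathrm{dist}(Q_0,\mathbb Z)\rangle\!\rangle\to0$.

*(ii) $Q_0$ is close to its mean.* The slab $0<x\le10\ell$ has equally many A and B sites, so Eq. (A2) gives

$$Q_0-Q_{10\ell}=\sum_{r\in\text{slab}}\varepsilon_r\mathcal N_{rr}.$$

Replace $\mathcal N$ by $\tilde{\mathcal N}$, and split the slab into two rectangles of at most $5\ell+1$ rows each. The seeds relevant to one rectangle do not wrap around the cylinder, so its sum has the same distribution as in the plane. By Eq. (A6), $\langle\!\langle|\tilde Q_0-\tilde Q_{10\ell}|\rangle\!\rangle\to0$.

The variables $\tilde Q_0$ and $\tilde Q_{10\ell}$ are independent and identically distributed. Jensen's inequality therefore shows that $\tilde Q_0-\langle\!\langle\tilde Q_0\rangle\!\rangle$ tends to zero in mean modulus.

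*(iii) The mean is not close to an integer.* The cut crosses $M$ horizontal links, whose left ends have $\sum\varepsilon_r=-1$. On both lattices it also crosses the vertical link joining $(0,1)$ to $(1,M)$, whose left end has $\varepsilon_r=-1$.

On the square lattice, the mean horizontal and vertical weights obey $2p_h+2p_v=1-n_\ell$. Hence $\langle\!\langle\tilde Q_0\rangle\!\rangle=-p_h-p_v+o(1)\to-1/2$. On the honeycomb lattice every link has mean weight $(1-n_\ell)/3$, and $\langle\!\langle\tilde Q_0\rangle\!\rangle\to-2/3$.

Facts (i) and (ii) contradict (iii). This proves Theorem 1. ∎

## Appendix B: Scattering Matrix at Zero Energy

Chiral symmetry allows $S$ to be chosen Hermitian [18]. We need an explicit form, valid for both strips and open rectangles.

Let $a_j$ and $b_j$ be the A and B ends of the contacted link $j$, and let $\varepsilon_j$ be the sign of its inner end. A zero-energy solution $\psi$ is defined on $\Lambda$ and on the outer ends, and obeys $H\psi=0$ in $\Lambda$. Its two sublattice parts decouple. Their boundary data

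$$u_j=\psi(a_j),\qquad v_j=\varepsilon_jz_{a_jb_j}\psi(b_j)$$

fill subspaces $\mathcal U$ and $\mathcal V$ of $\mathbb C^{\partial\Lambda}$. Summation by parts gives $u^\dagger v=0$.

The boundary data determine $\psi$ column by column. Let $N_A$ and $N_B$ count the sites of $\Lambda$, and let $k_A$ and $k_B$ count the contacted links by their inner ends. Counting unknowns and equations gives

$$\dim\mathcal U\ge N_A-N_B+k_B,\qquad\dim\mathcal V\ge N_B-N_A+k_A .$$

The right sides add up to $|\partial\Lambda|$. So both are equalities and $\mathcal V=\mathcal U^\perp$.

In a lead, $\psi_n=\alpha i^{-n}+\beta i^n$, with $n=0$ at the inner end. Up to a phase in each channel, the incoming and outgoing amplitudes are $\alpha=(u+iv)/2$ and $\beta=(u-iv)/2$. Hence, up to these phases,

$$S=2\Pi-1, \tag{B1}$$

where $\Pi$ is the orthogonal projector onto $\mathcal U$. Translating the sample by one site exchanges the sublattices. This replaces $\mathcal U$ by $\mathcal U^\perp$ and $\Pi$ by $1-\Pi$, again up to channel phases.

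Now add a column on the right. In a row whose new site is on A, the right-hand datum is unchanged; call this coordinate a source. In a row whose new site is on B, the equation at that site gives the new datum. It is a sum, with unimodular coefficients, of the old datum and at most two neighboring sources; call this coordinate a target.

In an open rectangle, two vertical contacts are also added. If the inner end of one is on B, its datum is a new free source. If the inner end is on A, its datum is a target that starts at zero and receives a copy of one source.

The new subspace is therefore $W(\mathcal U\oplus\mathcal O)$. Here $\mathcal O$ is a coordinate subspace of $\mathbb C^2$, absent for strips. The matrix $W$ acts only on the moved side and the two new coordinates. It is a diagonal unitary times $1+N$, where $N$ maps sources to targets.

Each row and column of $N$ has at most two nonzero entries, all unimodular, so $\|N\|\le2$. A singular value $t$ of $N$ gives singular values $\sqrt{1+t^2/4}\pm t/2$ of $1+N$. Consequently

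$$\|W\|,\ \|W^{-1}\|\le1+\sqrt2=:e^\kappa . \tag{B2}$$

The same holds for moving any other contacted side.

## Appendix C: Conductance of Strips

For a strip, $\mathcal U=\{(u,Tu)\}$, where the $M\times M$ transfer matrix $T$ is a product of $L$ matrices $W$. Let its singular values be $e^{x_1}\ge\dots\ge e^{x_M}$. The transmission block of Eq. (B1) is $2T(1+T^\dagger T)^{-1}$, so

$$g=\sum_n\mathrm{sech}^2x_n\ \ge\ \mathrm{sech}^2X,\qquad X=x_{(M+1)/2}.$$

The middle exponent $X$ has two properties.

1. By Eq. (B2) and the min–max principle, adding or removing a column at either end changes $X$ by at most $\kappa$.
2. The space $\mathcal U^\perp$ is the graph of $-(T^\dagger)^{-1}$. Translating a sample by one column therefore changes $X$ to $-X$.

Let $X_s$ refer to the section with columns $s+1,\dots,s+L$, and put $Y_s=\tanh X_s$. The mean $\theta=\langle\!\langle\mathrm{sech}^2X_s\rangle\!\rangle$ does not depend on $s$.

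Let $D$ be the odd one of the numbers $L+2R-1$ and $L+2R$. Then $Y_D$ is independent of $Y_0$ and is distributed as $-Y_0$. Since $|Y_0-Y_D|\le2$,

$$\langle\!\langle|Y_0-Y_D|\rangle\!\rangle\ge\tfrac12\langle\!\langle(Y_0-Y_D)^2\rangle\!\rangle=\langle\!\langle Y_0^2\rangle\!\rangle+\langle\!\langle Y_0\rangle\!\rangle^2\ge1-\theta .$$

On the other hand, $|X_{s+1}-X_s|\le2\kappa$ and $\sinh2\kappa=2\sqrt2$, so

$$|Y_{s+1}-Y_s|=\frac{|\sinh(X_{s+1}-X_s)|}{\cosh X_s\cosh X_{s+1}}\le\sqrt2\,\big(\mathrm{sech}^2X_s+\mathrm{sech}^2X_{s+1}\big).$$

Summing over $0\le s<D$ gives $1-\theta\le2\sqrt2D\theta$, which proves Eq. (3).

The $2m$ variables $X_0,X_D,\dots,X_{(2m-1)D}$ are independent, and their distributions alternate between those of $X_0$ and $-X_0$. If $P_\pm$ is the probability that $\pm X_0>0$, they all have the same strict sign with probability $2(P_+P_-)^m\le2^{1-2m}$.

Otherwise, slide the section along the strip by alternately adding a column on the right and removing one on the left. The exponent vanishes or changes sign, in steps of at most $\kappa$. Some section therefore has $|X|\le\kappa/2$, and $g\ge2/(1+\cosh\kappa)=2(\sqrt2-1)$. This proves Theorem 2. ∎

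## Appendix D: Open Rectangles

All constants in this appendix are absolute.

### 1. Boundary charges

Fill the subspace $\mathcal U$ with auxiliary fermions. This defines a Slater determinant $\Psi$ on the contacted links, with occupation numbers $\hat n_j$. For real weights $w$ put

$$\hat q_j=\hat n_j-\tfrac12+\tfrac14\varepsilon_j,\qquad\hat Q[w]=\sum_jw_j\hat q_j,\qquad Q[w]=\langle\Psi|\hat Q[w]|\Psi\rangle .$$

Counting link ends gives $\sum_j\varepsilon_j=4(N_A-N_B)$. With the dimension of $\mathcal U$ found in Appendix B, this yields $Q[1]=0$. The eigenvalues of $\hat q_j$ equal $-\varepsilon_j/4$ modulo 1. A translation by one site reverses the signs of all $\hat q_j$ in their joint distribution.

We use the twist operators $e^{2\pi i\hat Q[w]}$ of Ref. [19]. Let $U=\mathrm{diag}(e^{2\pi iw_j})$, and let $V$ be an isometry onto $\mathcal U$. Up to a fixed phase, the expectation of the twist is

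$$Z[w]=\det V^\dagger UV=\det[1+(U-1)\Pi].$$

Three estimates are needed.

*Fluctuations.* We have

$$\mathrm{Var}_\Psi\hat Q[w]=\tfrac12\|[w,\Pi]\|_2^2,\qquad1-|Z[w]|^2\le\|[U,\Pi]\|_2^2 . \tag{D1}$$

The first relation is Wick's theorem. For the second, $|Z|^2=\det(1-B^\dagger B)\ge1-\|B\|_2^2$, with $B=(1-\Pi)UV=(1-\Pi)[U,\Pi]V$.

*Continuity.* If $w$ is supported in a set $F$ and $|w_j|\le1$, then $Q[w]$ and $Z[w]$ are Lipschitz functions of the block $P=\Pi_{FF}$ in trace norm. For $Q$ this is immediate. For $Z$, put $A=U-1$ and $B=1-P+\sqrt PU\sqrt P$. Then

$$dZ=\mathrm{tr}\big[\big(A\det B-A\sqrt P\,(\mathrm{adj}\,B)\sqrt PA\big)\,dP\big].$$

For $0\le P\le1$, the matrix $B$ is a compression of a unitary, so $|\det B|\le1$ and $\|\mathrm{adj}\,B\|\le1$. Thus $|dZ|\le6\|dP\|_1$.

*Moving a side.* Move a side $E$ outward by one step, and let $F$ be any set of links on the other sides. Then

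$$\|\Pi'_{FF}-\Pi_{FF}\|_1\le C\|\Pi_{FE}\|_2^2 . \tag{D2}$$

To see this, include the two new coordinates in $E$ and let $V$ be an isometry onto $\mathcal U\oplus\mathcal O$. This does not change $\|\Pi_{FE}\|_2$. The matrix $\Delta=W^\dagger W-1$ is supported on $E$. With $B=V^\dagger W^\dagger WV=1+V^\dagger\Delta V$, we have $\Pi'=WVB^{-1}V^\dagger W^\dagger$. Hence

$$\Pi'_{FF}-\Pi_{FF}=-\Pi_{FE}\big(\Delta-\Delta VB^{-1}V^\dagger\Delta\big)\Pi_{EF},$$

and the middle factor is bounded by Eq. (B2).

### 2. Three approximate identities

Suppose that $\mu(\Lambda)\le\delta\ell^2$, with $\delta\le1$, for all open rectangles with sides in $[\ell,8\ell]$, of either parity. We derive a contradiction when $\delta$ is a sufficiently small absolute constant. Write $A\approx B$ if $\langle\!\langle|A-B|\rangle\!\rangle\le C\delta^{1/4}$.

We have $|\partial\Lambda|\le32\ell$. For sets $F$ and $E$ at distance at least $\ell$, Markov's inequality gives the first bound below. The Cauchy–Schwarz inequality gives the second:

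$$\langle\!\langle\|\Pi_{FE}\|_2^2\rangle\!\rangle\le\frac{8\delta}\ell,\qquad\frac1{\ell^2}\sum_{i,j}|r_i-r_j|^2\langle\!\langle|\Pi_{ij}|^2\rangle\!\rangle\le8\sqrt\delta . \tag{D3}$$

By Eq. (D2), moving sides by $O(\ell)$ steps, while they stay at distance at least $\ell$ from $F$, changes $\Pi_{FF}$ by $O(\delta)$ in mean trace norm.

Set $D=4\ell+1$, and let $M$ be $3\ell$ or $3\ell+1$. Define column and row intervals

$$I_0=[-\ell,2\ell],\qquad I_1=I_0+D,\qquad I=[-\ell,D+2\ell],$$

$$K^-=[1,\ell],\qquad K^+=[M-\ell+1,M],\qquad K=[1,M].$$

Let $\chi_0(x)$ rise linearly from 0 at $x=0$ to 1 at $x=\ell$, and be constant on either side. Put $\chi_1(x)=\chi_0(x-D)$. These weights are evaluated at link midpoints. Label the top and bottom links in column $x$ by superscripts $\pm$, and define, for $s=0,1$,

$$\hat J^\pm=\sum_x[\chi_0(x)-\chi_1(x)]\,\hat q_x^\pm,\qquad\hat\phi_s^\pm=\sum_{x=sD+1}^{sD+\ell}\chi_s(x)\,\hat q^\pm_x+\tfrac18\varepsilon^\pm_{sD+\ell}.$$

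In the rectangle $I\times K$ these commuting operators obey

$$\hat Q[\chi_0]-\hat Q[\chi_1]=\hat J^++\hat J^-,\qquad\hat J^+\equiv\hat\phi_0^+-\hat\phi_1^+,\qquad\hat Q[\chi_0]\equiv\hat\phi_0^++\hat\phi_0^-+\tfrac M2, \tag{D4}$$

where $\equiv$ means equality of eigenvalues modulo 1.

The first relation holds because $\chi_0-\chi_1$ vanishes on the left and right sides. The second follows from $\hat q_j\equiv-\varepsilon_j/4$ and $\sum_{x=\ell+1}^{D+\ell}\varepsilon_x^+=(\varepsilon^+_{D+\ell}-\varepsilon^+_\ell)/2$.

For the third, apply $\sum_j\varepsilon_j\in4\mathbb Z$ to the subrectangle $x>\ell$. This shows that the sum of $\varepsilon_j$ over contacted links with $x_j>\ell$ equals $(\varepsilon_\ell^++\varepsilon_\ell^-)/2$ modulo 4. Thus $\hat Q[\chi_0]\equiv\hat\phi_0^++\hat\phi_0^--(\varepsilon^+_\ell+\varepsilon_\ell^-)/4$. The last term is $0$ for even $M$ and $\pm1/2$ for odd $M$.

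We now evaluate each quantity in a smaller rectangle:

- $Q_s$ is the expectation of $\hat Q[\chi_s]$ in $I_s\times K$.
- $J^\pm$ is the expectation of $\hat J^\pm$ in $I\times K^\pm$.
- $\zeta_s^\pm$ is the expectation of $e^{2\pi i\hat\phi_s^\pm}$ in $I_s\times K^\pm$.

Each is $\approx$ its value in $I\times K$. Indeed, the smaller rectangle grows into $I\times K$ in $O(\ell)$ steps, with the moving side at distance at least $\ell$ from the support of the weight. When the right side moves, we first write $Q[\chi_s]=-Q[1-\chi_s]$.

In $I\times K$, the weights of $\hat Q[\chi_s]$ and $\hat J^\pm$, and the phases $e^{2\pi iw_j}$ belonging to $\hat\phi_s^\pm$, all vary by at most $2\pi|r_i-r_j|/\ell$. By Eqs. (D1) and (D3), $\Psi$ is an approximate eigenvector of $e^{2\pi i\hat Q[\chi_s]}$, $e^{2\pi i\hat J^\pm}$ and $e^{2\pi i\hat\phi_s^\pm}$. The eigenvalues are $e^{2\pi iQ_s}$, $e^{2\pi iJ^\pm}$ and $\zeta_s^\pm$, and the mean error in norm is $O(\delta^{1/4})$. Hence $|\zeta_s^\pm|\approx1$, and Eq. (D4) becomes

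$$Q_0-Q_1\approx J^++J^-, \tag{D5}$$

$$e^{2\pi iJ^+}\approx\zeta_0^+\,\overline{\zeta_1^+}, \tag{D6}$$

$$e^{2\pi iQ_0}\approx(-1)^M\zeta_0^+\zeta_0^- . \tag{D7}$$

### 3. Disorder averaging

Let $\mathbb E_0$ denote averaging with the seeds within $R$ of the plaquette columns of $I_0$ held fixed. Define $\mathbb E^+$ in the same way for the rows $K^+$. Both operations preserve $\approx$. Since $\ell\ge2R$, the seeds of $I_0$ and $I_1$ are disjoint, as are those of $K^+$ and $K^-$.

Define

$$a^\pm=\mathbb E_0J^\pm-\tfrac12\langle\!\langle J^\pm\rangle\!\rangle,\qquad m^\pm=\big\langle\!\big\langle e^{2\pi ia^\pm}\,\overline{\zeta_0^\pm}\big\rangle\!\big\rangle .$$

Because $D$ is odd, $\langle\!\langle Q_1\rangle\!\rangle=-\langle\!\langle Q_0\rangle\!\rangle$. Apply $\mathbb E_0$ to Eq. (D5) and subtract half of its full average. This gives $Q_0\approx a^++a^-$. Inserting this in Eq. (D7), and using the independence of the top and bottom bands, we get

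$$m^+m^-\approx(-1)^M. \tag{D8}$$

Next put $b_s=\mathbb E^+Q_s-\tfrac12(-1)^s\langle\!\langle J^-\rangle\!\rangle$. Applying $\mathbb E^+$ to Eq. (D5) gives $J^+\approx b_0-b_1$. Applying it to $Q_0\approx a^++a^-$ gives $b_0\approx a^+$. Equation (D6) then reads

$$\big(e^{2\pi ib_0}\,\overline{\zeta_0^+}\big)\big(e^{-2\pi ib_1}\zeta_1^+\big)\approx1 .$$

The two factors are independent. Translation by the odd distance $D$ shows that they have the same distribution. Therefore

$$(m^+)^2\approx1. \tag{D9}$$

Finally, increase $M$ from $3\ell$ to $3\ell+1$. The bottom band is unchanged, and so is $m^-$. The top band moves by one row, which replaces $m^+$ by its complex conjugate. By Eq. (D9), $m^+$ is close to $\pm1$, so $m^+m^-$ changes by only $O(\delta^{1/4})$. Equation (D8) requires a change of modulus $2-O(\delta^{1/4})$.

This is impossible for a small absolute $\delta$. Some rectangle with sides in $[\ell,8\ell]$ therefore has $\mu>\delta\ell^2$.

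### 4. Even side lengths

It remains to show that if $\Lambda'$ is obtained from $\Lambda$ by adding one row or column, then

$$\mu(\Lambda)\le C[\mu(\Lambda')+1]. \tag{D10}$$

Assign to the links of the moved side their new positions. Distances change by at most one, which Eq. (D10) allows for. With $A=W^{-1}$, the projector onto $\mathcal U\oplus\mathcal O$ is

$$\tilde\Pi=A\Pi'B^{-1}\Pi'A^\dagger,\qquad B=\Pi'A^\dagger A\Pi'+1-\Pi',$$

and $\|B^{-1}\|\le e^{2\kappa}$.

Let $d$ be the commutator with one Cartesian coordinate. The sum $\sum|r_i-r_j|^4|\tilde\Pi_{ij}|^2$ is within a constant factor of the sum of $\|d^2\tilde\Pi\|_2^2$ over the two coordinates, and likewise for $\Pi'$. The Leibniz rule, the identity $d(B^{-1})=-B^{-1}(dB)B^{-1}$ and Hölder's inequality for Schatten norms give

$$\|d^2\tilde\Pi\|_2\le C\big(\|d^2\Pi'\|_2+\|d\Pi'\|_4^2+\|d^2A\|_2+\|dA\|_4^2\big).$$

The matrix $A$ has bounded entries and couples only neighboring links, so the last two terms are at most $C|\partial\Lambda'|^{1/2}$. Applying $d^2$ to $\Pi'^2=\Pi'$ gives $\|d\Pi'\|_4^2=\|(d\Pi')^2\|_2\le\tfrac32\|d^2\Pi'\|_2$. Squaring and averaging proves Eq. (D10).

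At most two such steps make both sides even, and neither side then exceeds $8\ell$. The resulting rectangle has $\mu\ge c\ell^2$ once $\ell$ exceeds an absolute constant. This proves Theorem 3. ∎
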